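\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bohmian and Wigner measures]
{Bohmian and Wigner measures: short proofs of their agreement in the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the results of Markowich, Paul and Sparber
which identify the classical limit of Bohmian measures with the Wigner measure.
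The main tool is one elementary estimate, which compares both objects with the same
mono-kinetic measure. It yields the general comparison theorem and, combined with
Duhamel's formula, the agreement of the two measures before caustics, for every smooth
non-negative potential. Young measures, higher order energy estimates and the
propagation of Wigner measures are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $0<\e\le1$ and let $\psi^\e(t,\cdot)\in H^1(\R^d;\C)$ solve the Schr\"odinger equation
\begin{equation}\label{schro}
i\e\partial_t\psi^\e=H^\e\psi^\e:=-\frac{\e^2}{2}\Delta\psi^\e+V(x)\psi^\e,
\qquad \psi^\e(0,x)=\psi_0^\e(x).
\end{equation}
Its position density, current density and velocity field are
\[
\rho^\e=|\psi^\e|^2,\qquad J^\e=\e\,\im\big(\overline{\psi^\e}\nabla\psi^\e\big),
\qquad u^\e=J^\e/\rho^\e,
\]
where we put $u^\e=0$ on $\{\rho^\e=0\}$. Two objects on phase space are attached to
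$\psi^\e$, the \emph{Bohmian measure} and the \emph{Wigner function}:
\begin{align*}
\beta^\e(x,p)&=\rho^\e(x)\,\delta(p-u^\e(x)),\\
w^\e(x,p)&=\frac1{(2\pi)^d}\int_{\R^d}\psi^\e\Big(x-\frac\e2y\Big)
\overline{\psi^\e}\Big(x+\frac\e2y\Big)e^{iy\cdot p}\,dy .
\end{align*}
Their weak limits along subsequences $\e\to0_+$ are denoted by $\beta$ and $w$. A measure
of the form $\rho(x)\,\delta(p-v(x))$ is called \emph{mono-kinetic}.

Bohmian measures were introduced by Markowich, Paul and Sparber in \cite{MPS}. The result
announced in the introduction of that paper is that, for WKB initial data, $\beta=w$ up to
the first caustic \cite[Proposition 6.1]{MPS}. It rests on a criterion for $\beta$ to be
mono-kinetic \cite[Theorem 3.6]{MPS}. The other central result is a general criterion for
$\beta=w$ \cite[Theorem 4.8]{MPS}. Since each of the three can be regarded as the main
theorem, we shall prove all of them.

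Let us recall the existing arguments. The mono-kinetic criterion is derived in \cite{MPS}
from a representation of $\beta$ by the Young measure of $(\rho^\e,J^\e)$. The general
criterion is obtained by expanding separately the amplitude and, to second order, the phase
in the Wigner function. The result before caustics combines the mono-kinetic criterion with
two quoted facts: the strong convergence of the densities \cite{AlCa} and the form of $w(t)$
\cite{GaMa,SMM}. Figalli, Klein, Markowich and Sparber \cite{FKMS} write out the proof for
$\beta(t)$ when $V$ and the initial phase are sub-quadratic and the amplitude is a Schwartz
function. They use the same criterion and the $H^s$ estimates of \cite{Ca}. An extension in
dimension one is given in \cite{MPS2}, and a different criterion for $w$ to be mono-kinetic
in \cite{GoMo}.

Our approach is based on two observations. First, the mono-kinetic criterion follows from
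dominated convergence (Theorem \ref{thmono}). Second, the two measures differ only in that
$w^\e$ \emph{translates} $\psi^\e$ by $\e y$, whereas $\beta^\e$ \emph{multiplies} it by
$e^{iy\cdot u^\e}$. Interpolating between these operations gives one estimate
(Lemma \ref{key}), which places both $\beta^\e$ and $w^\e$ near $\rho^\e\delta(p-v)$ as soon as
$(\e\nabla-iv)\psi^\e$ and $\e\psi^\e Dv$ are small. The general criterion
(Theorem \ref{thgeneral}) is the case where $v$ is the gradient of the phase of $\psi^\e$.
The result before caustics (Theorem \ref{thwkb}) is the case where $v$ is the classical velocity.

Several ingredients are borrowed. The quantity $\|(\e\nabla-iv)\psi^\e\|_{L^2}^2$ is the kinetic
part of the \emph{modulated energy}, cf.\ \cite{Br,AlCa}. For $v$ independent of $\e$ it is known to
control the current and to force $w$ to be mono-kinetic, see e.g.\ \cite{GoPa}. Interpolation
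between two unitary groups is Duhamel's device, and WKB approximation with compactly supported
amplitudes is classical, see e.g.\ \cite{BGMP}. What we have not found in the literature is
Lemma \ref{key} itself, in which $v$ may depend on $\e$ and need only be defined near
$\supp\psi^\e$.

Throughout, $\|\cdot\|$ is the norm of $L^2(\R^d)$ and $B_R=\{|x|<R\}$. In Sections
\ref{sec:mono} and \ref{sec:wig} there is no time variable, and $\psi^\e$ is an arbitrary
family of functions.

\section{Mono-kinetic limits of Bohmian measures}\label{sec:mono}

We begin with \cite[Theorem 3.6]{MPS}. The later proofs of Theorems \ref{thgeneral} and
\ref{thwkb} do not depend on it.

\begin{theorem}\label{thmono}
Let $\|\psi^\e\|+\|\e\nabla\psi^\e\|\le M$. Suppose that $\rho^\e\to\rho$ in $L^1(\R^d)$ and
$J^\e\to\widetilde J$ in measure, as $\e\to0_+$. Then
\[
\beta(x,p)=\rho(x)\,\delta\Big(p-\frac{\widetilde J(x)}{\rho(x)}\Big).
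\]
Moreover $J^\e\to\widetilde J$ in $L^1(\R^d)$, so that $\widetilde J$ is also the weak-$*$ limit of $J^\e$.
\end{theorem}

\begin{proof}
Put $u=\widetilde J/\rho$ on $\{\rho>0\}$. For bounded continuous $\varphi$ we have
\begin{equation}\label{triangle}
\Big|\langle\beta^\e,\varphi\rangle-\int\rho\,\varphi(x,u)\,dx\Big|
\le\|\varphi\|_{L^\infty}\|\rho^\e-\rho\|_{L^1}
+\int\rho\,|\varphi(x,u^\e)-\varphi(x,u)|\,dx .
\end{equation}
Every sequence $\e\to0_+$ has a subsequence along which $(\rho^\e,J^\e)\to(\rho,\widetilde J)$ a.e.
Along it $u^\e\to u$ a.e.\ on $\{\rho>0\}$, and the right hand side of \eqref{triangle} tends to zero by
dominated convergence. This identifies $\beta$.

By Cauchy--Schwarz, $\int_F|J^\e|\le M(\int_F\rho^\e)^{1/2}$ for every measurable set $F$. Along any
sequence $\e\to0_+$, the currents therefore inherit uniform integrability and tightness from $\rho^\e$.
Vitali's convergence theorem gives $J^\e\to\widetilde J$ in $L^1$.
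\end{proof}

\section{Comparison of Bohmian and Wigner measures}\label{sec:wig}

\subsection{Test functions}
Following \cite{LiPa}, let $\A$ be the space of functions
\[
\varphi(x,p)=\int_{\R^d}k(x,y)e^{iy\cdot p}\,dy,\qquad k\in L^1\big(\R^d_y;C_0(\R^d_x)\big),
\]
with norm $\|\varphi\|_\A=\int\sup_x|k(x,y)|\,dy$. It contains the Schwartz class and is dense in
$C_0(\R^{2d})$. The Wigner function acts on it by
\begin{equation}\label{pairing}
\langle w^\e,\varphi\rangle=\iint k(x,y)\,\psi^\e\Big(x+\frac\e2y\Big)
\overline{\psi^\e}\Big(x-\frac\e2y\Big)\,dx\,dy .
\end{equation}
Both $|\langle w^\e,\varphi\rangle|$ and $|\langle\beta^\e,\varphi\rangle|$ are at most
$\|\varphi\|_\A\|\psi^\e\|^2$. By density, limits on $\A$ can thus be computed on the subspaces $\A_R$,
$R>0$, defined by $k\in C_c^\infty(B_R\times B_R)$.

\subsection{The basic estimate}

\begin{lemma}\label{key}
Let $\psi^\e\in L^2\cap H^1_{\rm loc}(\R^d)$, let $v$ be a locally Lipschitz real vector field on an open
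set containing $\supp\psi^\e$, and put $\nu=\rho^\e(x)\,\delta(p-v(x))$. Then, for $\varphi\in\A_R$,
\[
|\langle\beta^\e-\nu,\varphi\rangle|+|\langle w^\e-\nu,\varphi\rangle|\le C_\varphi\,\|\psi^\e\|\,N,
\]
where $C_\varphi$ depends only on $\varphi$ and $R$, and
\[
N:=\|(\e\nabla-iv)\psi^\e\|_{L^2(B_{2R})}+\e\|\psi^\e Dv\|_{L^2(B_{2R})}.
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi^\e$. Multiplying $v$ by a cut-off equal to $1$ near the compact set
$\supp\psi\cap\overline{B_{2R}}$ changes neither side. So we may take $v$ bounded and Lipschitz on $\R^d$.

The bound for $\beta^\e$ follows by Cauchy--Schwarz from
\[
\rho^\e(u^\e-v)=\im\big(\overline\psi\,(\e\nabla-iv)\psi\big),
\]
because $\varphi$ is Lipschitz in $p$ and vanishes for $|x|\ge R$.

To treat $w^\e$, fix $|y|\le R$ and consider the path
\[
F_s(x)=\big(e^{i(1-s)y\cdot v}\psi\big)(x+\e sy),\qquad 0\le s\le1,
\]
which joins $e^{iy\cdot v}\psi$ to $\psi(\cdot+\e y)$. It is $C^1$ with values in $L^2_{\rm loc}$, and
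\begin{equation}\label{path}
\partial_sF_s(x)=\Big[e^{i(1-s)y\cdot v}\Big(y\cdot(\e\nabla-iv)\psi
+i\e(1-s)(y\cdot Dv\,y)\,\psi\Big)\Big](x+\e sy).
\end{equation}
Integration in $s$ gives
\begin{equation}\label{shift}
\|\psi(\cdot+\e y)-e^{iy\cdot v}\psi\|_{L^2(B_R)}\le(R+R^2)N .
\end{equation}
We use this with $\pm y/2$ to replace $\psi(x\pm\e y/2)$ by $e^{\pm iy\cdot v(x)/2}\psi(x)$ in
\eqref{pairing}. The error is at most $2(R+R^2)\|\varphi\|_\A\|\psi\|N$, and the resulting integral is
$\iint k\,|\psi|^2e^{iy\cdot v}\,dx\,dy=\langle\nu,\varphi\rangle$.
\end{proof}

\subsection{The general criterion}

\begin{theorem}\label{thgeneral}
Let $\psi^\e\in H^1_{\rm loc}(\R^d)$ be bounded in $L^2(\R^d)$. Suppose that
$\psi^\e=\sqrt{\rho^\e}\,e^{iS^\e/\e}$, where $S^\e$ is real and has a locally Lipschitz gradient on an
open set $\Omega^\e\supset\supp\rho^\e$. If
\begin{equation}\label{hyp}
\e\nabla\sqrt{\rho^\e}\to0\quad\text{and}\quad\e\sqrt{\rho^\e}\,D^2S^\e\to0
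\qquad\text{in }L^2_{\rm loc}(\R^d),
\end{equation}
then $\langle w^\e-\beta^\e,\varphi\rangle\to0$ for all $\varphi\in\A$. In particular, the limits along any
subsequence satisfy $\langle w,\varphi\rangle=\langle\beta,\varphi\rangle$ for all $\varphi\in C_0(\R^{2d})$.
\end{theorem}

\begin{proof}
Take $v=\nabla S^\e$ in Lemma \ref{key}. Since
$(\e\nabla-iv)\psi^\e=e^{iS^\e/\e}\,\e\nabla\sqrt{\rho^\e}$, assumption \eqref{hyp} says precisely that
$N\to0$ for every $R$.
\end{proof}

This contains \cite[Theorem 4.8]{MPS}. There $\|\e\nabla\psi^\e\|$ is also assumed bounded, and the second
condition in \eqref{hyp} is replaced by the stronger one $\e\sup_{\Omega^\e}|D^2S^\e|\to0$.

\begin{remark}
A Taylor expansion of $S^\e$ between $x-\e y/2$ and $x+\e y/2$, as in \cite{MPS}, requires the segment
joining these points to lie in $\Omega^\e$. It therefore needs a further argument when $\Omega^\e$ is not
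convex. In \eqref{path} the field $v$ is always multiplied by $\psi$ or $\nabla\psi$ \emph{at the same
point}, so the shape of $\Omega^\e$ plays no role.
\end{remark}

\begin{remark}
In \cite{MPS} the conclusion is written as $\langle w^\e-\beta^\e,\varphi\rangle\to0$ for $\varphi\in C_0$.
For such $\varphi$ it has to be read as a statement on the limits, as above, since $w^\e$ need not act on
$C_0$. Indeed, let $d=1$ and $\psi^\e=\psi=(1+x^2)^{-1/2}$. All hypotheses hold with $S^\e=0$, but Fourier
inversion at $y=2x/\e$ gives $\int|w^\e(x,p)|\,dp\ge\psi(2x)\psi(0)$. Hence $w^\e\notin L^1(\R^2)$.
\end{remark}

\subsection{The sub-critical and mono-kinetic cases}
For completeness we add the two remaining theorems of \cite{MPS}, namely Theorems 4.3 and 4.5. They are not
used below. The argument for $w$ in (b) is the usual computation for WKB states, cf.\ \cite{LiPa}.

\begin{proposition}
Let $\psi^\e\in H^1_{\rm loc}(\R^d)$ be bounded in $L^2(\R^d)$.
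\begin{enumerate}
\item[(a)] If $\e\nabla\psi^\e\to0$ in $L^2_{\rm loc}$ and $\rho^\e\to\rho$ weakly-$*$ as measures, then
$w=\beta=\rho\,\delta(p)$.
\item[(b)] Let $\rho^\e\to\rho$ in $L^1$, and let $\psi^\e=\sqrt{\rho^\e}e^{iS^\e/\e}$ on an open set
$\Omega\supset\supp\rho$. If $\|\nabla S^\e-\nabla S\|_{L^\infty(\Omega)}\to0$ for some $S\in C^1(\Omega)$,
then $w=\beta=\rho\,\delta(p-\nabla S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{key} with $v=0$. In (b) we have $J^\e=\rho^\e\nabla S^\e$ on $\Omega$, so the argument
following \eqref{triangle} identifies $\beta$, with $u=\nabla S$. Next let $f^\e=b\,e^{iS^\e/\e}$ with
$b\in C_c(\Omega;\R)$. Then
\[
f^\e\Big(x+\frac\e2y\Big)\overline{f^\e}\Big(x-\frac\e2y\Big)\to b(x)^2e^{iy\cdot\nabla S(x)}
\]
pointwise and boundedly, so $f^\e$ has Wigner measure $b^2\delta(p-\nabla S)$. Replacing $\psi^\e$ by $f^\e$
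changes \eqref{pairing} by at most $\|\varphi\|_\A(\|\psi^\e\|+\|b\|)\|\sqrt{\rho^\e}-b\|$. Since
$\|\sqrt{\rho^\e}-\sqrt\rho\|^2\le\|\rho^\e-\rho\|_{L^1}$, it remains to let $b\to\sqrt\rho$ in $L^2$.
\end{proof}

\section{WKB solutions before caustics}\label{sec:wkb}

\subsection{Setting and result}
We return to \eqref{schro}. As in \cite{MPS}, we assume that
\begin{equation}\label{AV}
V\in C^\infty(\R^d;\R),\qquad V\ge0. \tag{A.1}
\end{equation}
Then $H^\e$ is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.28]{ReSi}, and its quadratic form is
the energy $E[f]=\int(\frac{\e^2}2|\nabla f|^2+V|f|^2)\,dx$. The group $U^\e(t)=e^{-itH^\e/\e}$ preserves both
$\|f\|$ and the norm
\[
\|f\|_\e:=\big(\|f\|^2+2E[f]\big)^{1/2}.
\]
We consider WKB initial data of bounded mass and energy:
\begin{equation}\label{AW}
\psi_0^\e=a_0^\e e^{iS_0/\e},\qquad a_0^\e\to a_0\ \text{ in }L^2(\R^d),\qquad\|\psi_0^\e\|_\e\le M. \tag{A.2}
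\end{equation}
The absence of caustics on $[0,T^*)$ means, again as in \cite{MPS}, that there are
$a,S\in C^\infty([0,T^*)\times\R^d)$, with $S$ real and with initial values $a_0,S_0$, such that
\begin{equation}\label{wkb}
\partial_tS+\frac12|\nabla S|^2+V=0,\qquad\partial_ta+\nabla S\cdot\nabla a+\frac a2\Delta S=0 .
\end{equation}
No bounds are imposed on the derivatives of $V$, $S$ or $a$.

\begin{theorem}\label{thwkb}
Assume \eqref{AV}, \eqref{AW} and \eqref{wkb}. Then, on $[0,T^*)$,
\[
\beta(t)=w(t)=\mu(t):=|a(t,x)|^2\,\delta(p-\nabla S(t,x)).
\]
More precisely, let $T<T^*$, $\varphi\in\A$ and
\[
D^\e(t):=|\langle\beta^\e(t)-\mu(t),\varphi\rangle|+|\langle w^\e(t)-\mu(t),\varphi\rangle| .
\]
\begin{enumerate}
\item[(i)] We have $D^\e\to0$ uniformly on $[0,T]$, provided that
\begin{equation}\label{prepared}
E[\psi_0^\e]\to\int\Big(\frac12|\nabla S_0|^2+V\Big)|a_0|^2\,dx .
\end{equation}
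This condition is automatic if $a_0^\e=a_0$, or if $a_0^\e=a_0+\e a_1+\dots+\e^\ell a_\ell$.
\item[(ii)] Even without \eqref{prepared}, we have $D^\e\to0$ in $L^1(0,T)$.
\end{enumerate}
\end{theorem}

Part (i) covers the usual WKB data, including those of \cite{FKMS}. We add part (ii) because \cite{MPS} does not
specify a topology for the expansion of the amplitude. The measure $\beta(t)$ is defined there as a weak-$*$
limit in $L^\infty(\R_t;\mathcal M^+)$, see the paragraph after \cite[Lemma 3.1]{MPS}. Thus (ii) gives
\cite[Proposition 6.1]{MPS} even if the expansion only holds to leading order in $L^2$.

\begin{proof}[Proof of {\rm (i)}]
A solution of $\dot X=\nabla S(t,X)$ satisfies $\ddot X=-\nabla V(X)$ by \eqref{wkb}, so
$\frac12|\dot X|^2+V(X)$ is constant. As $V\ge0$, its speed is bounded, forward and backward in time. Hence the
flow $X_t$ of $\nabla S$ consists of diffeomorphisms of $\R^d$. It transports the measure $|a|^2dx$, so that
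$\|a(t)\|=\|a_0\|$, and by density we may assume $\varphi\in\A_R$.

Fix $\chi\in C_c^\infty(\R^d;[0,1])$ with $\chi=1$ on $B_1$, put $\chi_n=\chi(\cdot/n)$, and define
\[
b(t,x)=a(t,x)\,\chi_n\big(X_t^{-1}(x)\big),\qquad f=b\,e^{iS/\e},\qquad
r(t)=U^\e(t)\big(\psi_0^\e-f(0)\big).
\]
The amplitude $b$ is smooth and compactly supported in $[0,T]\times\R^d$, and it solves the same transport
equation as $a$. We take $n$ so large that $b=a$ on $[0,T]\times B_{2R}$. Below, constants do not depend on
$\e$ or $t\in[0,T]$, and depend on $n$ only if so indicated. By \eqref{wkb},
\[
(i\e\partial_t-H^\e)f=\frac{\e^2}2e^{iS/\e}\Delta b,\qquad
(\e\nabla-i\nabla S)f=\e\,e^{iS/\e}\nabla b .
\]
The first identity and Duhamel's formula give $\|\psi^\e(t)-f(t)-r(t)\|_\e\le C_n\e$. Now apply
Lemma \ref{key} with $v=\nabla S(t)$, using the second identity and the bound
$\|\rho^\e-|a|^2\|_{L^1(B_R)}\le C\|\psi^\e-f\|$. This yields
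\begin{equation}\label{master}
D^\e(t)\le C\big(\|r(t)\|+\|\e\nabla r(t)\|_{L^2(B_{2R})}\big)+C_n\e .
\end{equation}

It remains to estimate $r$ in terms of the data. The $\C^{1+d}$-valued functions
\[
A^\e:=\big(\sqrt{1+2V}\,a_0^\e,\ \e\nabla a_0^\e+ia_0^\e\nabla S_0\big)
\]
satisfy $\|A^\e\|=\|\psi_0^\e\|_\e\le M$. They converge in distributions, hence weakly in $L^2$, to
$A:=(\sqrt{1+2V}\,a_0,\ ia_0\nabla S_0)$. In particular $\|A\|\le M$. Moreover
\begin{equation}\label{rest}
\|r(t)\|_\e=\|r(0)\|_\e\le\|A^\e-\chi_nA\|+C_n\e .
\end{equation}
Condition \eqref{prepared} says that $\|A^\e\|\to\|A\|$, that is, $A^\e\to A$ strongly. If $a_0^\e$ is a
polynomial in $\e$, this holds because $A^\e$ is then a polynomial with values in $L^2$. From \eqref{master}
and \eqref{rest} we obtain
\[
\limsup_{\e\to0_+}\,\sup_{[0,T]}D^\e\le C\|(1-\chi_n)A\|,
\]
and we let $n\to\infty$.
\end{proof}

\subsection{The case of rough remainders}
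If \eqref{prepared} fails, the remainder $r$ has small mass but possibly not small energy. We show that, on
average in time, little of this energy lies in $B_{2R}$. This is the local smoothing effect \cite{CoSa}, which
we obtain by the standard multiplier argument, cf.\ \cite{LiPe}.

\begin{proof}[Proof of {\rm (ii)}]
Estimates \eqref{master} and \eqref{rest} did not use \eqref{prepared}. For fixed $n$ and small $\e$ we thus have
$\|r(t)\|_\e\le3M$, while $\|r(t)\|=\|a_0^\e-\chi_na_0\|=:\eta$. For real $g\in C_c^\infty(\R^d)$ and
$1\le j\le d$, the balance of momentum reads
\begin{align*}
\e^2\,\re\int_0^T\!\!\int\partial_jr\,\nabla g\cdot\nabla\overline r\,dx\,dt
={}&\Big[\e\,\im\int g\,\overline r\,\partial_jr\,dx\Big]_{t=0}^{t=T}\\
&+\int_0^T\!\!\int\Big(g\,\partial_jV+\frac{\e^2}4\partial_j\Delta g\Big)|r|^2\,dx\,dt .
\end{align*}
For smooth solutions this follows by integration by parts. It extends to all solutions of finite energy, since
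each term is continuous for $\|\cdot\|_\e$, and data in the domain of all powers of $H^\e$ are dense and give
smooth solutions.

The right hand side is at most $C_g\,\eta$. Choose $g=\chi_m(x)\arctan x_j$ with $m\ge2R$. Then
\[
\nabla g=\frac{\chi_m}{1+x_j^2}\,e_j+O(1/m)
\]
uniformly on $\R^d$, where $e_j$ is the $j$-th unit vector. Summing over $j$ we get
\[
\int_0^T\|\e\nabla r(t)\|^2_{L^2(B_{2R})}\,dt\le\frac Cm+C_m\,\eta .
\]
Insert this into the time integral of \eqref{master}. Letting $\e\to0_+$, then $n\to\infty$, and finally
$m\to\infty$, we conclude that $\int_0^TD^\e\,dt\to0$.
\end{proof}

\begin{remark}
Assumption \eqref{AW} alone does not give convergence at each fixed time. Take $d=1$, $V=S=0$, a real
$a_0\in C_c^\infty(\R)$ with $a_0\ne0$, and $a_0^\e=a_0\,(1+\e e^{ix/\e^2})$. Then \eqref{AW} holds, but
$u^\e(0,x)=\cos(x/\e^2)+O(\e)$ on $\{a_0\ne0\}$. So $\beta^\e(0)$ does not converge to $|a_0|^2\delta(p)$.
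\end{remark}

\end{document}
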